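\documentclass[11pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\crs}{\operatorname{cr}_\Sigma}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ec}{\operatorname{ec}}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}

\title{Albertson's Conjecture Holds on All but Finitely Many Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that on all but finitely many closed surfaces, and for every $r$, the complete graph $K_r$ has the least crossing number among graphs of chromatic number at least $r$. The case of no crossings is the Map Colour Theorem, and the corresponding statement in the plane is Albertson's conjecture, recently proved by Sadhu. The result extends to list colouring, and a graph attaining a positive minimum must contain $K_r$. The proof transforms a drawing of the given graph into a drawing of $K_r$. A small random subgraph is sacrificed to lower the genus, and the handles saved are used to join distant parts of the drawing. Missing edges then pass through shared vertices along nearly parallel chords. No computation is used.
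\end{abstract}

\section{Introduction}

Throughout, a \emph{surface} is closed and connected, and may be orientable or non-orientable. Write $\crs(G)$ for the least number of crossings in a drawing of the graph $G$ on the surface $\Sigma$. The chromatic number and list chromatic number of $G$ are denoted by $\chi(G)$ and $\ch(G)$, so that $\ch(G)\ge\chi(G)$.

There are two senses in which $K_r$ is known to be the easiest $r$-chromatic graph to draw. By the Map Colour Theorem~\cite{Heawood,Ringel} and the Four Colour Theorem, $K_r$ embeds in every surface in which some $r$-chromatic graph embeds. By Sadhu's proof~\cite{Sadhu} of Albertson's conjecture~\cite{ACF}, no $r$-chromatic graph can be drawn in the plane with fewer crossings than $K_r$. The first statement allows handles but no crossings, and the second allows crossings but no handles. We allow both.

\begin{theorem}[Albertson's conjecture on surfaces]\label{thm:main}
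There is an absolute constant $g_0$ such that the following holds for every surface $\Sigma$ of Euler genus at least $g_0$ and every positive integer $r$. If $\ch(G)\ge r$, and in particular if $\chi(G)\ge r$, then
\[
\crs(G)\ge\crs(K_r).
\]
If equality holds and $\crs(K_r)>0$, then $G$ contains $K_r$.
\end{theorem}

No relation between $r$ and the genus is assumed. The theorem therefore covers the whole transition from surfaces on which $K_r$ almost embeds to those on which it needs a number of crossings of order $r^4$. For graphs with substantially more than $r$ vertices, minimum degree alone gives a stronger inequality. Put
\[
\varphi(a)=\left(\frac{2a-1}{a^2}\right)^2=\Bigl(1-(1-1/a)^2\Bigr)^2\qquad(a\ge1).
\]
This function decreases strictly from $\varphi(1)=1$ towards zero, and $\varphi(2)=9/16$.

\begin{theorem}[Minimum degree]\label{thm:degree}
For all $a>1$ and $\eta>0$ there is a $g_1$ with the following property. If $\Sigma$ has Euler genus at least $g_1$, and $G$ has minimum degree at least $r-1$ and at least $ar$ vertices, then
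\[
\crs(K_r)\le\bigl(\varphi(a)+\eta\bigr)\crs(G).
\]
\end{theorem}

We do not compute $g_0$. The theorems leave finitely many surfaces undecided, and we make no claim to settle the torus or the projective plane.

\paragraph{Related work.}
In the plane, Albertson, Cranston and Fox~\cite{ACF}, Bar\'at and T\'oth~\cite{BT} and Ackerman~\cite{Ackerman} settled the cases $r\le12$, $r\le16$ and $r\le18$, respectively. Fox, Pach and Suk~\cite{FPS} used immersions to treat graphs whose order is close to a large chromatic number. Sadhu~\cite{Sadhu} proved the conjecture for all $r$ by combining a refined immersion argument with sampling inequalities checked by computer. Outside the range of orders close to $r$, these proofs compare a numerical lower bound for $G$ with Hill's drawing of $K_r$.

On other surfaces, the classical results concern embeddings. Dirac~\cite{Dirac} showed, apart from a few surfaces of small genus, that an embedded graph attaining Heawood's colouring bound contains the corresponding clique. B\"ohme, Mohar and Stiebitz~\cite{BMS} extended this to list colouring. For drawings with crossings, Kainen~\cite{Kainen} gave the lower bound that follows from Euler's formula. Shahrokhi, S\'ykora, Sz\'ekely and Vr\v{t}o~\cite{SSSV} drew $K_r$ with $O(r^4\log^2g/g)$ crossings in genus $g$. Hubard, de Mesmay and Parlier~\cite{HMP} proved that this order is correct on orientable surfaces when $r$ is large compared with $g$. These estimates differ by large constant factors, so they do not support the numerical comparison used in the plane. We compare $G$ with $K_r$ directly.

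\paragraph{Outline of the proof.}
Let $G$ be a minimal graph with $\ch(G)\ge r$, of order $n$, drawn with $X$ crossings. We select vertices to serve as the vertices of $K_r$ and call them \emph{terminals}. A missing edge between terminals is drawn alongside two existing edges that meet at a non-terminal vertex, called a \emph{relay}. This follows Leighton's embedding method~\cite{Leighton} and the smoothing of immersions in~\cite{FPS,Sadhu}. As in~\cite{Sadhu}, orders close to $r$ are treated separately.

\paragraph{Nearly parallel chords.}
Routes that share a relay may cross there. The usual estimate charges about $r$ crossings to each route, which is too much when the genus is large: the entire drawing may have far fewer than $r^3$ crossings. We give each relay a random direction and use only chords close to that direction. Classes of parallel chords are familiar from the book drawings of Bla\v{z}ek and Koman~\cite{BK}. Randomizing the direction makes them usable for arbitrary rotations at the relays.

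\paragraph{The near range.}
If $n=r+c$ with $c=o(r)$, Gallai's decomposition supplies many vertices adjacent to all others. We use $c$ of them as relays. This removes about $4cX/r$ crossings and introduces fewer than $3.4c^2$ at the relays. Euler's formula and the Ringel--Youngs theorem give $X\ge(1-o(1))cr$, which makes the exchange profitable. This part works on every surface.

\paragraph{The remaining orders.}
For larger $n$, two terminals need not have a common neighbour. We cut the surface along a small random subgraph, losing few edges and lowering the genus. The handles saved are then used to identify vertices. If $X=O(r^2)$, there are enough handles to reassemble the edges into $K_r$ directly. Otherwise we build relays by identifying random vertices. Each edge then carries at most about $(2a-1)/a^2$ routes on average, which explains the function $\varphi$.

Section~\ref{sec:prelim} records the published results that we use. Section~\ref{sec:routing} proves the routing lemmas, and Section~\ref{sec:near} treats the near range. Section~\ref{sec:reserve} lowers the genus, Section~\ref{sec:far} proves Theorem~\ref{thm:degree}, and Section~\ref{sec:final} deduces Theorem~\ref{thm:main}.

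\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, except where we speak of multigraphs. We write $\ec$ for Euler characteristic, so the Euler genus of $\Sigma$ is $g=2-\ec(\Sigma)$. Drawings are in general position, and each crossing point is counted separately.

In a crossing-minimal drawing on any surface, the two edges at a crossing have four distinct ends. Indeed, a self-crossing is removed by deleting a loop, and a crossing of adjacent edges is removed by exchanging their initial segments.

\subsection{Surfaces and handles}

Fix a surface $\Sigma$ of Euler genus $g$. A drawing on a surface $\Sigma'$ has \emph{reserve $h$} if the Euler genus of $\Sigma'$ is at most $g-h$, and $\Sigma'$ is orientable whenever $\Sigma$ is.

\begin{lemma}[Using the reserve]\label{lem:handles}
Each of the following can be done without adding a crossing.
\begin{enumerate}
\item[(i)] A drawing with positive reserve can be transferred to $\Sigma$.
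\item[(ii)] Two nonadjacent vertices can be joined by an edge, or identified, at a cost of two units of reserve.
\item[(iii)] A vertex can be split into several vertices, each receiving an interval of its rotation, at no cost in reserve.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the classification of surfaces shows that $\Sigma$ is the connected sum of $\Sigma'$ and another surface. Form the sum away from the drawing. For (ii), attach a handle with one foot beside each vertex, preserving orientability, and run an edge through it. Contracting this uncrossed edge identifies the vertices. The operation in (iii) takes place in a small disc.
\end{proof}

\subsection{Crossing inequalities}

Deleting an edge at each crossing and applying Euler's formula shows that a graph with $n\ge3$ vertices and $m$ edges satisfies
\begin{equation}\label{eq:euler}
\crs(G)\ge m-3(n-2+g).
\end{equation}
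The orientable and non-orientable genus formulas for complete graphs give a converse.

\begin{lemma}[Ringel--Youngs; see~\cite{Ringel}]\label{lem:RY}
If $r\ge8$ and $\crs(K_r)>0$, then $\binom r2>3(r-2+g)$.
\end{lemma}

\begin{lemma}[Shahrokhi--S\'ykora--Sz\'ekely--Vr\v{t}o~\cite{SSSV}]\label{lem:SSSV}
There is an absolute constant $C$ such that $\crs(K_r)\le Cr^4(\log g)^2/g$ for every surface of Euler genus $g\ge4$.
\end{lemma}

From the last lemma we need only that $\crs(K_r)/r^4\to0$ as $g\to\infty$.

\subsection{Colouring results}

A graph is \emph{$r$-critical} if it is minimal, under taking subgraphs, with chromatic number $r$. Such a graph has minimum degree at least $r-1$. The symbol $\vee$ denotes the join of graphs.

\begin{lemma}[Gallai~\cite{Gallai}]\label{lem:gallai}
Every $r$-critical graph has the form $K_s\vee G_1\vee\cdots\vee G_t$ with $s,t\ge0$, where $G_i$ is $k_i$-critical, $k_i\ge3$, $|V(G_i)|\ge2k_i-1$, and $s+\sum_ik_i=r$.
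\end{lemma}

\begin{lemma}[Noel--Reed--Wu~\cite{NRW}]\label{lem:NRW}
If $|V(G)|\le2\chi(G)+1$, then $\ch(G)=\chi(G)$.
\end{lemma}

A proper colouring is \emph{complete} if every two colour classes are joined by an edge.

\begin{lemma}[Cairnie--Edwards~\cite{CE}]\label{lem:CE}
Fix $\Delta$ and $\varepsilon>0$. For all sufficiently large $m$, every graph with $m$ edges and maximum degree at most $\Delta$ has a complete colouring with at least $(1-\varepsilon)\sqrt{2m}$ colours.
\end{lemma}

\section{Routing through relays}\label{sec:routing}

\subsection{The smoothing cost}

Let $J$ be a loopless multigraph, drawn without self-crossings, and let $H$ be a graph on a set $T\subseteq V(J)$ of terminals. Assign to each edge $xy$ of $H$ a \emph{route}. This is either an edge $xy$ of $J$, or a two-edge path from $x$ to $y$ whose middle vertex, its relay, lies outside $T$. The \emph{load} $\lambda(e)$ is the number of routes containing $e$. Two routes \emph{alternate} if they have the same relay, use four distinct edges, and their edges alternate in the rotation at that relay.

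\begin{lemma}[Smoothing]\label{lem:smoothing}
If $I$ pairs of routes alternate, then $H$ can be drawn on the same surface with at most
\[
I+\sum\lambda(e)\lambda(f)
\]
crossings. The sum is over all crossings of $J$, and $e,f$ are the two edges at the crossing.
\end{lemma}

\begin{proof}
Replace every edge $e$ by $\lambda(e)$ parallel strands. A crossing of $e$ and $f$ becomes $\lambda(e)\lambda(f)$ crossings. Around each relay take a small round disc, mark one boundary point for each incident edge, and represent each route by a straight chord. Two chords cross precisely when their routes alternate. Now separate the chords at each marked point, keeping the order in which they leave it, and attach them to the strands of that edge. All these strands lead to the same terminal, so every resulting curve has the correct ends.
\end{proof}

\subsection{Nearly parallel chords}

Number the edges that may be used at a relay by distinct elements of $\mathbb Z_N$, respecting their cyclic order, and choose a \emph{shift} $\sigma\in\mathbb Z_N$. If a route uses the edges numbered $i$ and $j$, its \emph{deviation} is the residue of $i+j-\sigma$ in $\{0,\ldots,N-1\}$. For a uniformly random shift, the deviation of each fixed route is uniform. Distinct routes sharing an edge have distinct deviations.

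\begin{lemma}[Few alternations]\label{lem:chords}
A route of deviation $D$ alternates with at most $\binom D2$ routes of deviation at most $D$.
\end{lemma}

\begin{proof}
Represent its two numbers by integers $i<j<i+N$. An alternating route has exactly one number $u$ with $i<u<j$. If its deviation is $D-k$, where $0\le k\le D$, then its other number is congruent to $i+j-k-u$. When $u\le j-k$, this integer lies in $[i,j)$, which excludes alternation. Hence $j-k<u<j$. There is no such $u$ for $k=0$, and there are at most $k-1$ for $k\ge1$. Since $u$ and $k$ determine the route, summing over $k$ gives the bound.
\end{proof}

\subsection{Completing an almost complete graph}

When an error of $o(r^3)$ is affordable, routes may also pass through terminals.

\begin{lemma}[Completion]\label{lem:completion}
Let $H$ have $r\ge8$ vertices, each with at most $\theta r$ non-neighbours, where $\theta\le1/8$. Then
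\[
\crs(K_r)\le(1+4\theta)^2\crs(H)+\theta r^3.
\]
\end{lemma}

\begin{proof}
Take a crossing-minimal drawing of $H$. Each of the $M\le\theta r^2/2$ missing pairs has at least $r/2$ common neighbours. Choose one uniformly and independently for each pair, and draw the missing edge alongside the resulting path.

An edge of $H$ receives at most $2\theta r\cdot2/r=4\theta$ new strands in expectation. Crossing edges are vertex-disjoint, so no path uses both. By independence, each old crossing becomes at most $(1+4\theta)^2$ crossings in expectation.

In a small disc around each vertex, draw the $r-1$ strands ending there as radii, and draw the passing strands as chords avoiding the centre. Two given paths have the same middle vertex with probability at most $2/r$. The expected number of crossings inside the discs is therefore at most $Mr+M^2/r\le\theta r^3$.
\end{proof}

\section{The near range}\label{sec:near}

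\begin{proposition}[Near range]\label{prop:near}
There is an $\varepsilon_0\in(0,1/2]$ such that the following holds on every surface $\Sigma$. If $G$ is $r$-critical of order $n$, with $r<n\le(1+\varepsilon_0)r$, and $\crs(K_r)>0$, then $\crs(G)>\crs(K_r)$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples with $n=r+c$, $c\ge1$ and $c/r\to0$. In particular $r\to\infty$. Fix a crossing-minimal drawing of $G$, with $X\le\crs(K_r)$ crossings.

\paragraph{The missing pairs.}
Apply Lemma~\ref{lem:gallai} and write $|V(G_i)|=k_i+c_i$. Then
\[
t\ge1,\qquad \sum_ic_i=c,\qquad c_i\ge2,\qquad |V(G_i)|\le2c_i+1.
\]
Let $S$ be the vertex set of the factor $K_s$, and let $Q=V(G)\setminus S$. With $N=2c+t$, we have $|Q|\le N\le5c/2$ and $(1-o(1))r\le s\le r$.

A vertex of $G_i$ has at most $c_i$ non-neighbours, and $c_i\le c-2(t-1)$. The number $M$ of nonadjacent pairs in $G$ thus satisfies
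\[
M\le\sum_ic_i\left(c_i+\tfrac12\right)\le c\left(c+\tfrac12-2(t-1)\right).
\]
The function $(c+\frac12-2u)(2c+u)^2$ is decreasing for $u\ge0$. Since $c\ge2$, it follows that
\begin{equation}\label{eq:MN}
M(N-1)^2\le4c^3\left(c+\tfrac12\right)\le5c^4.
\end{equation}
Also $M=O(c^2)$. Combining \eqref{eq:euler} with Lemma~\ref{lem:RY} gives
\begin{equation}\label{eq:near-lower}
X>\binom{r+c}2-M-\binom r2-3c=(1-o(1))cr.
\end{equation}

\paragraph{The routes.}
Let $\rho$ be an integer with $c/3\le\rho\le c$. Choose $\rho$ relays uniformly from $S$, and independently discard $c-\rho$ vertices chosen uniformly from $Q$. The other $r$ vertices are the terminals. Adjacent terminals use the edge between them.

All nonadjacent pairs lie in $Q$, and every relay is adjacent to all of $Q$. At each relay, number the edges to $Q$ in $\mathbb Z_N$ and choose an independent uniform shift. Route each nonadjacent pair of terminals through a relay at which its deviation is least, breaking ties uniformly at random.

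Condition for now on the relays and the discarded vertices. For a fixed pair, let $D$ be this least deviation. By symmetry, the selected relay is uniform and independent of $D$. Moreover, $\Pr(D\ge j)=(1-j/N)^\rho$ for $0\le j\le N$. Hence $\E D\le N/\rho\le15/2$, and
\begin{align*}
\E\binom D2
&=\sum_{j=1}^{N-1}j\Pr(D\ge j+1)
=\left(1-\frac1N\right)^\rho\sum_{j=1}^{N-1}j\left(1-\frac j{N-1}\right)^\rho\\
&\le\ee^{-\rho/N}\frac{(N-1)^2}{\rho^2}.
\end{align*}
The last step uses $\sum_{j\ge1}j\ee^{-jx}=(2\sinh(x/2))^{-2}\le x^{-2}$ for $x>0$. Charge each alternating pair to its route of larger deviation. Lemma~\ref{lem:chords} and \eqref{eq:MN} give $\E I\le5\ee^{-\rho/N}c^4/\rho^2$. In particular,
\begin{equation}\label{eq:near-I}
\E I\le45c^2,\qquad\text{and}\qquad
\E I\le5\ee^{-2/5}c^2<3.4c^2\quad\text{when }\rho=c.
\end{equation}

\paragraph{The loads.}
Consider an edge $e$ from a terminal $x\in Q$ to a relay. The routes on $e$ have distinct nonnegative deviations, so $\lambda(e)^2$ is at most the sum of $2D+1$ over these routes. At most $c$ missing pairs contain $x$. Under the same conditioning, therefore,
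\[
\E\lambda(e)^2\le\frac c\rho(2\E D+1)\le48.
\]
Every other edge has load at most one. By Cauchy--Schwarz, the conditional expectation of $\lambda(e)\lambda(f)$ is at most $48$ for any two edges.

Now remove the conditioning. Let $X_0$ count the crossings with all four ends in $S$, and put $X_1=X-X_0$. A crossing counted by $X_0$ contributes one if none of its ends is a relay, and zero otherwise. Its expected contribution is at most $(1-\rho/s)^4=1-(4-o(1))\rho/r$.

A crossing counted by $X_1$ has a relay among its ends with probability at most $3\rho/s$. If it has none, it contributes at most one, and it contributes zero when one of its ends is discarded. Its expected contribution is thus at most $1-(c-\rho)/|Q|+144\rho/s$. Lemma~\ref{lem:smoothing} and the assumption $X\le\crs(K_r)$ now imply
\begin{equation}\label{eq:near-master}
(4-o(1))\frac\rho rX_0+\left(\frac{c-\rho}{|Q|}-o(1)\right)X_1\le\E I.
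\end{equation}

\paragraph{Two choices of $\rho$.}
First take $\rho=\lfloor c/2\rfloor$. Then $(c-\rho)/|Q|\ge1/5$, so \eqref{eq:near-I} and \eqref{eq:near-master} give $X_1=O(c^2)$. Next take $\rho=c$. We obtain
\[
(4-o(1))\frac crX_0\le(3.4+o(1))c^2.
\]
Thus $X=X_0+X_1\le(0.85+o(1))cr$, contradicting \eqref{eq:near-lower}.
\end{proof}

\section{Reserving genus}\label{sec:reserve}

Cutting along an embedded graph of large average degree lowers the genus. We find such a graph, crossed by only a small proportion of the other edges, by sampling vertices.

\begin{lemma}[Cutting]\label{lem:cutting}
Let $F$ be a graph with $v$ vertices and $k>3v$ edges, embedded in $\Sigma$. Any drawing on $\Sigma$ that is disjoint from $F$ can be converted into a drawing with the same crossings and with reserve $k/3-v$.
\end{lemma}

\begin{proof}
Deleting a vertex of degree at most one increases $k/3-v$, so we may assume that $F$ has minimum degree at least two. Take a regular neighbourhood of $F$ that avoids the given drawing. Its Euler characteristic is $v-k$. Each of its $b$ boundary circles follows a closed walk of length at least three, and these lengths sum to $2k$. Hence $b\le2k/3$.

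Remove the interior of the neighbourhood and cap the boundary circles with discs. This leaves $j\le b$ closed surfaces, of total Euler characteristic $\ec(\Sigma)+k-v+b$. Form their connected sum $\Sigma'$ away from the drawing. Then
\[
\ec(\Sigma')=\ec(\Sigma)+k-v+b-2(j-1)\ge\ec(\Sigma)+k/3-v.
\]
If $\Sigma$ is orientable, then so is $\Sigma'$.
\end{proof}

\begin{lemma}[Random reserve]\label{lem:reserve}
Let $G$ have $n$ vertices, $m$ edges and minimum degree at least $r-1$. Fix a crossing-minimal drawing on $\Sigma$, with $X$ crossings. Suppose that
\[
1000/r\le p\le1,\qquad p^2X\le m/100.
\]
Then we can delete at most $5pn$ vertices and, in total, at most $10(pm+p^2X)$ edges, so that the remaining graph has a drawing with reserve $p^2m/10$ whose crossings are all inherited from $G$.
\end{lemma}

\begin{proof}
Put each vertex into a set $U$ independently with probability $p$. Obtain $G'$ by deleting $U$ and every edge that crosses an edge of $G[U]$.

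The number $Z$ of edges of $G[U]$ has mean $p^2m$ and variance at most
\[
p^2m+p^3\sum_v\deg(v)^2\le p^2m+2p^3mn.
\]
Since $m\ge rn/3\ge r^2/3$ and $pr\ge1000$, the variance is at most $(\E Z)^2/100$. By Chebyshev's inequality, $Z\ge p^2m/2$ with probability at least $0.96$. By Markov's inequality, each of the following fails with probability at most $1/5$:
\begin{itemize}
\item $|U|\le5pn$;
\item $G[U]$ has at most $5p^4X$ crossings;
\item at most $10(pm+p^2X)$ edges of $G$ are absent from $G'$.
\end{itemize}
Choose $U$ with all four properties.

Deleting one edge at each crossing of $G[U]$ leaves an embedded graph $F$ with at least $p^2m/2-5p^4X\ge0.45p^2m$ edges. It has at most $5pn\le0.015p^2m$ vertices, and it is disjoint from the drawing of $G'$. Lemma~\ref{lem:cutting} gives the required reserve.
\end{proof}

\section{The remaining orders}\label{sec:far}

Fix $a>1$. In this section we consider a sequence of surfaces $\Sigma$ and graphs $G$, with $n$ vertices, $m$ edges and $X=\crs(G)$, such that
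\begin{equation}\label{eq:setting}
r\to\infty,\qquad \delta(G)\ge r-1,\qquad \nu:=n/r\ge a,\qquad m\le rn.
\end{equation}
Asymptotic notation refers to this sequence. The ratio $\nu$ need not be bounded. We also fix $\varepsilon\in(0,1/3)$ with $1+\varepsilon<(1-\varepsilon)a$. Implicit constants may depend on $a$ and $\varepsilon$.

\subsection{Drawings with few crossings}

\begin{proposition}[Few crossings]\label{prop:few}
If \eqref{eq:setting} holds and $X=O(r^2)$, then $\crs(K_r)\le(a^{-2}+o(1))X$.
\end{proposition}

\begin{proof}
We have $m\ge a\binom r2$, so $X=O(m)$. Choose a constant $p>0$ small enough that $p^2X\le m/100$ and $10(pm+p^2X)\le\varepsilon m$. Lemma~\ref{lem:reserve} gives a subgraph with at least $(1-\varepsilon)a\binom r2$ edges, drawn with reserve $p^2m/10$. Retain a uniformly random set of $\lceil(1+\varepsilon)\binom r2\rceil$ of its edges. For some choice, the number of remaining crossings is at most
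\[
\left(\frac{1+\varepsilon}{(1-\varepsilon)a}+o(1)\right)^2X.
\]

Put $\Delta=\lceil100/p^2\rceil$. Split every vertex along its rotation into as few vertices of degree at most $\Delta$ as possible. The resulting graph is simple and has at most $n+2m/\Delta$ vertices. Since $\Delta$ is fixed, Lemma~\ref{lem:CE} gives it a complete colouring with at least $r$ colours when $r$ is large.

Keep $r$ colour classes and one edge between each two of them. Identify each class to a single vertex by Lemma~\ref{lem:handles}(ii). Since $n=o(m)$, the reserve used is at most
\[
2n+4m/\Delta\le(1/25+o(1))p^2m.
\]
We obtain a drawing of $K_r$ with positive reserve and no new crossings. Transfer it to $\Sigma$. As $\varepsilon$ can be arbitrarily small, the proposition follows.
\end{proof}

\subsection{Building random relays}

Suppose now that both
\[
\ell:=X/r^2\qquad\text{and}\qquad Y:=r^4/X
\]
tend to infinity. Their product is $r^2$. Put $\zeta=\min\{\ell,Y\}\le r$, and define
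\[
p=\ell^{-1/2}\zeta^{-1/16},\qquad
\rho=\lceil Y^{1/2}\zeta^{1/4}\rceil,\qquad
D=\lceil\ell^{1/2}\zeta^{-1/8}\rceil,\qquad
N=3r,\qquad K=\frac{\rho D}{\ee^2N}.
\]
There will be $\rho$ relays, and only routes of deviation less than $D$ will be used. A typical missing pair will have about $K$ such routes.

We have $p\to0$, $pr\to\infty$ and $p^2X=o(r^2)$. Lemma~\ref{lem:reserve} gives a subgraph $G'$, obtained by deleting $o(n)$ vertices and $o(rn)$ edges, which is drawn with reserve
\[
h:=\nu Y\zeta^{-1/8}/30\le p^2m/10.
\]
The definitions also give
\begin{equation}\label{eq:parameters}
\rho=o(r),\quad \nu\rho=o(h),\quad \rho\ge\zeta^{3/4},\quad
D=o(r),\quad r^2D^2=o(X),\quad K=\Theta(\zeta^{1/8}).
\end{equation}
Because only $o(rn)$ edges were lost, there is an integer $d\le r$ with $d=(1-o(1))r$ for which the set $A$ of vertices of degree at least $d$ in $G'$ has size $(1-o(1))n$. For each $x\in A$, fix a set $N_x$ of exactly $d$ neighbours. Also fix a linear order on $A$. From now on, adjacency refers to $G'$.

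\paragraph{Terminals and groups.}
Give each vertex of $G'$ at most one label, independently of the other vertices. Each of the $2\rho$ labels $(i,1)$ and $(i,2)$, where $1\le i\le\rho$, is given with probability $1/r$. A vertex of $A$ is labelled as a terminal with probability
\[
\pi=(1+\varepsilon)/\nu.
\]
These probabilities sum to less than one when $r$ is large. Let $T$ be the set of terminals. The vertices with label $(i,j)$ form a \emph{group}. A vertex $x\in A$ \emph{sees} a group if exactly one member of $N_x$ belongs to it. If $|T|>3r/2$, we define no routes at all. Otherwise we continue as follows.

\paragraph{Relays.}
Keep the edges between terminals. Whenever a terminal $x$ sees a group, also keep its edge to the unique member of $N_x$ in that group. Delete all other edges. For each $i$, identify all members of the groups $(i,1)$ and $(i,2)$ by Lemma~\ref{lem:handles}(ii), forming \emph{relay $i$}. At most $2|T|\le N$ edges meet this relay. Number them in $\mathbb Z_N$ in cyclic order. After all these choices have been made, give each relay an independent uniform shift.

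\paragraph{Routes.}
Adjacent terminals use the edge between them. Let $x<y$ be nonadjacent terminals. If $x$ sees group $(i,1)$ and $y$ sees group $(i,2)$, the two corresponding edges form a route through relay $i$. We call the relay \emph{available} for the pair if this route exists and has deviation less than $D$. If at least $(1-\varepsilon)K$ relays are available, choose one of them uniformly, independently for different pairs. Otherwise leave the pair unrouted.

\subsection{Two probability estimates}

\begin{lemma}[Few unrouted pairs]\label{lem:unrouted}
The expected number of unrouted pairs of terminals is $o(r^2/\zeta^2)$.
\end{lemma}

\begin{proof}
Fix $x<y$ in $A$ and condition on $x,y\in T$. The probability that $|T|>3r/2$ is $\ee^{-\Omega(r)}$. This deals with adjacent pairs, so suppose that $x$ and $y$ are nonadjacent. The conditioning then does not affect the labels in $N_x\cup N_y$.

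This set contains at most $4\rho$ group members in expectation. By Chernoff's bound, it contains more than $8\rho$ with probability at most $\ee^{-\rho}$. Expose its intersections with the groups one at a time. A vertex not yet found belongs to the next group with conditional probability $(1+o(1))/r$, independently of the other vertices. As long as at most $8\rho=o(r)$ vertices have been found, each of $N_x$ and $N_y$ has $(1-o(1))r$ vertices left. The next group is then seen by the relevant one of $x,y$ with conditional probability $\ee^{-1}+o(1)$.

Let $B$ count the indices $i$ for which $x$ sees $(i,1)$ and $y$ sees $(i,2)$. Comparison with a binomial variable shows that $B\ge(1-\varepsilon/2)\ee^{-2}\rho$, except with probability $\ee^{-\Omega(\rho)}$. Given labels with this property and with $|T|\le3r/2$, the number of available relays is binomial with parameters $B$ and $D/N$. Its mean is at least $(1-\varepsilon/2)K$, so it is less than $(1-\varepsilon)K$ with probability $\ee^{-\Omega(K)}$.

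By \eqref{eq:parameters}, all these failure probabilities are $o(\zeta^{-2})$. The expected number of pairs of terminals is $O(r^2)$, and the lemma follows.
\end{proof}

The deleted edges of $G'$ are given load zero.

\begin{lemma}[Products of loads]\label{lem:loads}
Uniformly over vertex-disjoint edges $e,f$ of $G'$,
\[
\E\bigl[\lambda(e)\lambda(f)\bigr]\le\gamma+o(1),
\qquad\text{where}\quad
\gamma=\frac{(1+\varepsilon)^4}{(1-\varepsilon)^2}\,\varphi(a).
\]
\end{lemma}

\begin{proof}
Let $x\in A$ and $w\in N_x$, and let $y\in A\setminus\{x\}$ be nonadjacent to $x$. There are at most $n-d$ choices of $y$. Write $\mathcal E(x,w,y,i)$ for the event that $x,y\in T$, relay $i$ is available for this pair, and the corresponding route contains $xw$. Define
\[
L(x,w)=\frac1{(1-\varepsilon)K}\sum_{y,i}\mathbf 1_{\mathcal E(x,w,y,i)},
\]
with $L(x,w)=0$ if $x\notin A$ or $w\notin N_x$. Given the labels and shifts, an available route is selected with probability at most $1/((1-\varepsilon)K)$. The conditional mean of $\lambda(xw)$ is therefore at most
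\[
\Lambda(xw):=\mathbf 1_{\{x,w\in T\}}+L(x,w)+L(w,x).
\]

Different pairs make their final choices independently. At most one selected route contains both $e$ and $f$. Such a route requires an end of $e$ and an end of $f$ to lie in the same relay, which has probability $O(\rho/r^2)=o(1)$. It follows that
\begin{equation}\label{eq:conditional}
\E\bigl[\lambda(e)\lambda(f)\bigr]\le\E\bigl[\Lambda(e)\Lambda(f)\bigr]+o(1).
\end{equation}
Write $e=xw$ and $f=x'w'$, and put
\[
\mu=\frac{\pi^2(n-d)}{(1-\varepsilon)r}=O(1).
\]
We first prove that $\E[L(x,w)L(x',w')]\le\mu^2+o(1)$. Expand the product as a sum over pairs of events $\mathcal E(x,w,y,i)$ and $\mathcal E(x',w',y',i')$.

\paragraph{Distinct relays.}
Suppose that $i\ne i'$, and let $j$ be the number of distinct vertices among $x,y,x',y'$. Specify the vertices $u\in N_y$ and $u'\in N_{y'}$ through which $y$ and $y'$ see their groups. There are at most $r^2$ choices.

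If both events occur, then the $j$ vertices are terminals and $w,u,w',u'$ carry four prescribed, distinct group labels. Each of these four labels must also be absent from a prescribed set of at least $d-8$ further vertices. A vertex avoids $k$ given group labels with probability $1-k/r\le\ee^{-k/r}$. The two shifts are independent of each other and of the labels. Hence both events occur with probability at most
\[
r^2\cdot\pi^jr^{-4}\ee^{-4(d-8)/r}\left(\frac DN\right)^2
=(1+o(1))\frac{\pi^jK^2}{r^2\rho^2}.
\]
The numbers of choices of $(y,y')$ with $j=4,3,2$ are at most $(n-d)^2$, $3n$ and $1$, respectively. Sum over these choices and over $i,i'$, and divide by $(1-\varepsilon)^2K^2$. Since $n\pi=O(r)$, the contribution is at most $(1+o(1))\mu^2+O(1/r)$.

\paragraph{A common relay.}
Suppose that $i=i'$. Routes sharing an edge have distinct deviations, so at most $D$ of the events $\mathcal E(x',w',y',i)$ occur at once. Each requires $w'$ to belong to relay $i$. The probability that this happens together with $\mathcal E(x,w,y,i)$ is at most
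\[
\pi^2\cdot\frac1r\cdot\frac2r\cdot\frac DN.
\]
These terms therefore contribute at most
\[
\frac{D}{(1-\varepsilon)^2K^2}\cdot n\rho\cdot\frac{2\pi^2D}{r^2N}
=O\!\left(\frac D{Kr}\right)=o(1).
\]

\paragraph{Direct edges.}
The first calculation, carried out with one relay, gives
\[
\Pr\bigl(x,w\in T\text{ and }\mathcal E(x',w',y',i')\bigr)\le(1+o(1))\frac{\pi^jK}{r\rho},
\]
where $j=3$ if $y'\in\{x,w\}$ and $j=4$ otherwise. Thus $\E[\mathbf 1_{\{x,w\in T\}}L(x',w')]\le\pi^2\mu+o(1)$. All four ends of $e$ and $f$ are terminals with probability at most $\pi^4$.

Adding the nine terms of $\Lambda(e)\Lambda(f)$, we obtain $\E[\Lambda(e)\Lambda(f)]\le(\pi^2+2\mu)^2+o(1)$. Finally, $(n-d)/r=\nu-1+o(1)$, so
\[
\pi^2+2\mu\le\frac{(1+\varepsilon)^2}{1-\varepsilon}\cdot\frac{2\nu-1}{\nu^2}+o(1).
\]
The lemma follows from \eqref{eq:conditional} and $\varphi(\nu)\le\varphi(a)$.
\end{proof}

\subsection{Drawings with many crossings}

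\begin{proposition}[Many crossings]\label{prop:many}
If \eqref{eq:setting} holds, $X/r^2\to\infty$ and $X/r^4\to0$, then $\crs(K_r)\le(\varphi(a)+o(1))X$.
\end{proposition}

\begin{proof}
Use the random construction above. The expected number of group members is at most $2\nu\rho=o(h)$. By Chernoff's bound, Markov's inequality and Lemma~\ref{lem:unrouted}, the following hold with probability $1-o(1)$:
\begin{itemize}
\item $(1+\varepsilon/2)r\le|T|\le3r/2$;
\item forming the relays uses at most $h/2$ units of reserve;
\item at most $r^2/\zeta^2$ pairs of terminals are unrouted.
\end{itemize}
The drawing of $G'$ has at most $X$ crossings, each between vertex-disjoint edges. By Lemma~\ref{lem:loads}, the sum of $\lambda(e)\lambda(f)$ over these crossings has expectation at most $(\gamma+o(1))X$. The sum is nonnegative, so it is at most $(\gamma+o(1))X$ in some outcome with all three properties. Fix such an outcome.

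There are $O(r^2)$ routes, and those through relays have deviation less than $D$. Lemma~\ref{lem:chords} and \eqref{eq:parameters} give $I=O(r^2D^2)=o(X)$. Let $H$ be the graph of routed pairs on $T$. By Lemma~\ref{lem:smoothing}, it has a drawing with reserve $h/2$ and at most $(\gamma+o(1))X$ crossings. It remains to insert the missing edges.

If $\ell\le Y$, then $\zeta=\ell$, and the number of missing edges is at most $r^2/\ell^2=Y/\zeta=o(h)$. Give each its own handle. This adds no crossing and leaves a positive reserve, so $\crs(K_r)\le(\gamma+o(1))X$.

If $\ell>Y$, then $\ell>r$, and so $X>r^3$. Transfer the drawing to $\Sigma$. At most $2r/\zeta=o(r)$ vertices of $H$ have more than $r/\zeta$ non-neighbours. Choose $r$ of the other vertices and apply Lemma~\ref{lem:completion} with $\theta=1/\zeta$. Again $\crs(K_r)\le(\gamma+o(1))X$.

Since $\gamma\to\varphi(a)$ as $\varepsilon\to0$, the proposition follows.
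\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Suppose that, for some $a$ and $\eta$, there are counterexamples with $g\to\infty$. We may take each $G$ edge-minimal subject to $\delta(G)\ge r-1$. Every edge then has an end of degree $r-1$, so $m\le rn$.

We have $\crs(K_r)>(\varphi(a)+\eta)X\ge0$. Lemma~\ref{lem:RY} gives $r\to\infty$, since $K_7$ embeds in every surface of large genus. Lemma~\ref{lem:SSSV} gives $X/r^4\to0$. Pass to a subsequence on which $X/r^2$ is bounded or tends to infinity. The first case contradicts Proposition~\ref{prop:few}, because $a^{-2}\le\varphi(a)$. The second contradicts Proposition~\ref{prop:many}.
\end{proof}

\section{Proof of the main theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\varepsilon_0$ from Proposition~\ref{prop:near} and put $a=1+\varepsilon_0$. Choose $\eta>0$ with $\varphi(a)+\eta<1$, and let $g_0$ be the constant $g_1$ given by Theorem~\ref{thm:degree}.

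Let $\Sigma$ have Euler genus at least $g_0$, and let $\ch(G)\ge r$. There is nothing to prove if $\crs(K_r)=0$ or if $G$ contains $K_r$. Suppose that neither holds. We show that $\crs(G)>\crs(K_r)$. Let $H$ be a minimal subgraph of $G$ with $\ch(H)\ge r$, and let $n$ be its order. Then $\delta(H)\ge r-1$, and $n>r$ because $H\ne K_r$.

If $n\ge ar$, Theorem~\ref{thm:degree} gives
\[
0<\crs(K_r)\le(\varphi(a)+\eta)\crs(H)<\crs(H).
\]

If $n<ar$, then $n\le2r-1$. Were $H$ colourable with $r-1$ colours, it would be a spanning subgraph of a complete multipartite graph with exactly $r-1$ nonempty parts. Lemma~\ref{lem:NRW} would then give $\ch(H)\le r-1$. Hence $\chi(H)\ge r$. Every proper subgraph of $H$ is $(r-1)$-colourable by minimality, so $H$ is $r$-critical. Proposition~\ref{prop:near} gives $\crs(H)>\crs(K_r)$.

In both cases $\crs(G)\ge\crs(H)>\crs(K_r)$.
\end{proof}

\end{document}
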